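# A short proof of the average Lang–Trotter theorem for degree two primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** James and Smith found the average number of degree two primes of a Galois number field at which an elliptic curve has a given odd trace of Frobenius. Their theorem assumes an estimate of Barban–Davenport–Halberstam type, which they verified for special fields. We give a short proof of the theorem, with the same range, constant and error term, and we remove the hypothesis. The main step uses only the periodicity of the Kronecker symbol in each of its arguments and Hölder's inequality.

## 1. Introduction

Let $K/\mathbb Q$ be a Galois extension of degree $n_K$, and let $r$ be an odd integer. For an elliptic curve $E/K$, let $\pi_E^{r,2}(x)$ count the degree two primes $\mathfrak P$ of good reduction with $\mathbf N\mathfrak P\le x$ and $a_{\mathfrak P}(E)=r$.

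Fix an integral basis of $\mathcal O_K$. Let $\mathcal C$ be the set of nonsingular equations $Y^2=Z^3+\alpha Z+\beta$ over $\mathcal O_K$ for which the $i$-th of the $2n_K$ coordinates of $(\alpha,\beta)$ lies in $[-A_i,A_i]$.

Let $K'$ be the maximal abelian subfield of $K$, of degree $n_{K'}$, and let $M$ be least with $K'\subseteq\mathbb Q(\zeta_M)$. For $g$ coprime to $M$, let $c(g)$ be the number of elements of order two in $\operatorname{Gal}(K/\mathbb Q)$ that agree on $K'$ with $\zeta_M\mapsto\zeta_M^g$. Write
$$D_m=r^2-4m^2 .$$

**Theorem.** *For every Galois number field $K$ and every odd $r$, if $x\ge3$ and all $A_i\ge\sqrt x$, then*
$$\frac1{\#\mathcal C}\sum_{E\in\mathcal C}\pi_E^{r,2}(x)=\mathfrak C\log\log x+O_{K,r}(1),\qquad 
\mathfrak C=\frac{n_{K'}}{2\pi\varphi(M)}\sum_{g\in(\mathbb Z/M\mathbb Z)^\times}c(g)\prod_{\ell\text{ prime}}\kappa_\ell(g).$$

The local factors are as follows. With $\eta=\left(\frac{-1}{\ell}\right)$,
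$$\kappa_2=\frac23,\qquad \kappa_\ell=\frac{\ell}{\ell-\eta}\quad(\ell\mid r),\qquad \kappa_\ell=\frac{\ell(\ell-1-\eta)}{(\ell-1)(\ell-\eta)}\quad(\ell\nmid 2rM).\tag{1}$$
If $\ell\mid M$ and $\ell\nmid 2r$, put $e=\nu_\ell(M)$, $v=\min(\nu_\ell(D_g),e)$ and $b=\lceil v/2\rceil$. Then
$$\kappa_\ell(g)=\sum_{0\le i<b}\ell^{-i}+\begin{cases}0&\text{if }v<e,\ v\text{ odd},\\[2pt] \ell^{1-b}\big/\Big(\ell-\Big(\frac{D_g/\ell^v}{\ell}\Big)\Big)&\text{if }v<e,\ v\text{ even},\\[4pt] \ell^{e-3b}/(1-\ell^{-2})&\text{if }v=e.\end{cases}\tag{2}$$

### Previous results

David and Pappalardi [DP] treated $K=\mathbb Q(i)$. Calkin, Faulkner, James, King and Penniston [CFJKP] treated abelian $K$.

James and Smith [JS, Theorem 4] proved the Theorem under a hypothesis: a mean square bound for the error in the Chebotarëv theorem, in progressions with moduli up to $x/(\log x)^{12}$. They obtained it unconditionally in two cases [JS, Theorems 7 and 8]:

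- $K$ is a disjoint compositum of a "2-pretentious" Galois field and a field with perfect Galois group;
- $K'$ ramifies only at primes dividing $2r$.

Their proof uses Burgess's bound, the Brun–Titchmarsh inequality and a long evaluation of the constant. The unconditional cases also use the large sieve, through the main theorem of [Sm].

David, Koukoulopoulos and Smith [DKS] later unified the analogous problems over prime fields, using a general theorem on sums of Euler products that rests on zero-density estimates. I know of no other proof of the James–Smith theorem.

### What is new

1. **The proof is shorter and more elementary.** Lemma 1 shortens the relevant $L$-series to length $(\log x)^{O(1)}$. It replaces Burgess's bound, the Brun–Titchmarsh inequality and the large sieve, and uses nothing about zeros of $L$-functions. The constant then comes from a single local computation. For the conditional theorem as stated in [JS], the only non-elementary inputs are Deuring's theorem and the class number formula.

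2. **The hypothesis is removed.** Only moduli of size $(\log x)^{O(1)}$ occur, and the Siegel–Walfisz theorem covers these for every $K$. Thus Theorems 4, 7 and 8 of [JS] follow together. Section 7 matches the constants.

The reduction to class numbers is the standard one of Fouvry and Murty [FM] and of [DP]. Raising a short character sum to a high power is an idea of Linnik; see Barban [Ba]. Approximating class numbers in mean by periodic functions appears in Peter's work [Pe] on the discriminants $m^2-4$. Computing the constant from local means follows the viewpoint of Gekeler [Ge] and [DKS].

**Conventions.** The letters $p,\ell$ denote primes, and $k$ always denotes a positive integer coprime to $2r$. Implied constants may depend on $K$, $r$ and an arbitrarily small $\varepsilon>0$. We use the divisor bound freely.

## 2. Preliminaries

For integers $m$ and $n\ge1$, use the Kronecker symbol to define
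$$\chi_{m,k}(n)=\left(\frac{D_m/k^2}{n}\right)\ \text{ if }k^2\mid D_m,\qquad \chi_{m,k}(n)=0\ \text{ otherwise}.$$
Put
$$F(m)=\sum_k\sum_{n\ge1}\frac{\chi_{m,k}(n)}{kn}\quad(m>|r|),\qquad F_y(m)=\sum_{k\le y}\sum_{n\le y}\frac{\chi_{m,k}(n)}{kn}.$$

Let $p>3|r|$. Then $D_p$ is negative, coprime to $2r$, and congruent to $1$ modulo $4$. By Deuring's theorem ([De]; see [Sc, §4]), the number of pairs $(\alpha,\beta)\in\mathbb F_{p^2}^2$ that define an elliptic curve with $p^2+1-r$ points is
$$(p^2-1)\sum_{k^2\mid D_p}\frac{h(D_p/k^2)}{w(D_p/k^2)}=(p^2-1)\frac{\sqrt{4p^2-r^2}}{2\pi}\,F(p).\tag{3}$$
Here $h(d)$ and $w(d)$ are the class number and the number of units of the quadratic order of discriminant $d$. The equality in (3) is the class number formula $h(d)/w(d)=\frac{\sqrt{|d|}}{2\pi}\sum_n\left(\frac dn\right)\frac1n$. In particular, $F(p)>0$.

We need four elementary facts.

**(a) Periodicity in $n$.** If $d\equiv1\pmod4$ is not a square, then $\left(\frac d\cdot\right)$ is a nonprincipal character modulo $|d|$. Its partial sums are therefore at most $|d|$ in absolute value.

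**(b) Periodicity in $m$.** We have $\chi_{m,k}(n)=\prod_\ell\chi_{m,\ell^i}(\ell^j)$, where $\ell^i\,\|\,k$ and $\ell^j\,\|\,n$. The factor at $\ell$ depends only on $m$ modulo $\ell^{2i+j}$. (For $\ell=2$, note that $\left(\frac{D_m}2\right)=(-1)^m$.) So $\chi_{m,k}(n)$ has period $k^2n$ in $m$.

**(c) Square divisors.** The condition $k^2\mid D_m$ defines $2^{\omega(k)}$ classes modulo $k^2$. Indeed, it says that $2m\equiv\pm r\pmod{\ell^{2i}}$ for each $\ell^i\,\|\,k$.

**(d) A complete sum.** If $\ell\nmid2r$, then $\sum_{m\bmod\ell}\left(\frac{D_m}\ell\right)=-\left(\frac{-1}\ell\right)$. This is the usual formula for a quadratic polynomial with distinct roots.

## 3. Shortening the series

**Lemma 1.** *Let $\delta=1/300$. For all $X,y\ge1$,*
$$\sum_{|r|<m\le X}|F(m)-F_y(m)|\ll Xy^{-\delta}.$$

*Proof.* Throughout, $m$ and $m'$ run over the integers in $(|r|,X]$. Since $0<|D_m|\le4X^2$, only $k\le2X$ contribute. Fix such a $k$, and put
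$$S_m(N)=\sum_{n\le N}\chi_{m,k}(n),\qquad R(t)=\sum_m\chi_{m,k}(t).$$
We claim that, uniformly in $k$ and $N\ge1$,
$$\sum_mS_m(N)^2\ll XN^{2-2\delta}.\tag{4}$$
For a fixed even $j$, expanding the power and using the divisor bound gives
$$\sum_mS_m(N)^j=\sum_{n_1,\dots,n_j\le N}R(n_1\cdots n_j)\ll N^\varepsilon\sum_{t\le N^j}|R(t)|.\tag{5}$$

*Case 1: $N\le X^{1/4}$.* Write $t=su^2$ with $s$ squarefree. By (b) and the Chinese remainder theorem, the mean of $\chi_{m,k}(t)$ over a period in $m$ is a product of local means, each of absolute value at most $1$.

If $\ell\mid s$ and $\ell\nmid2r$, the local mean has absolute value at most $1/\ell$. This follows from (d) when $\ell\nmid k$, and from (c) when $\ell\mid k$. The full mean is therefore $O(1/s)$.

By (c), a period contains at most $2^{\omega(k)}t$ nonzero terms. Hence $R(t)\ll X/s+X^\varepsilon t$. For each $s$ there are at most $N/\sqrt s$ values of $t\le N^2$. So (5) with $j=2$ gives
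$$\sum_mS_m(N)^2\ll N^\varepsilon(XN+X^\varepsilon N^4)\ll XN^{1+\varepsilon}.$$

*Case 2: $X^{1/4}<N\le X^3$.* We first count the pairs for which $D_mD_{m'}$ is a square. For such a pair, a prime dividing $2m'+r$ to an odd power divides $D_m$ or $2m'-r$, and hence divides $2rD_m$. So $2m'+r\le 3X$ is a square times a divisor of $2rD_m$. Each $m$ thus allows $O(X^{1/2+\varepsilon})$ values of $m'$, and there are $O(X^{3/2+\varepsilon})$ such pairs.

For every other pair, the partial sums of $\chi_{m,k}\chi_{m',k}$ are $O(X^4)$ by (a). With $T=N^{20}>X^5$, we obtain
$$\sum_{t\le T}R(t)^2=\sum_{m,m'}\sum_{t\le T}\chi_{m,k}(t)\chi_{m',k}(t)\ll TX^{3/2+\varepsilon}+X^6\ll TX^{3/2+\varepsilon}.$$
Now (5) with $j=20$ and Cauchy's inequality give $\sum_mS_m(N)^{20}\ll N^{20}X^{4/5}$. By Hölder's inequality,
$$\sum_mS_m(N)^2\ll X^{9/10}\big(N^{20}X^{4/5}\big)^{1/10}=X^{49/50}N^2\le XN^{2-1/150}.$$

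*Case 3: $N>X^3$.* Here (a) gives $|S_m(N)|\le4X^2\le4N^{2/3}$.

This proves (4).

By (c) and $k\le2X$, the number of $m$ with $k^2\mid D_m$ is at most $2^{\omega(k)}(X/k^2+1)\ll Xk^{-1/2}$. For all other $m$, the sum $S_m$ vanishes. So (4) and Cauchy's inequality give
$$\sum_m|S_m(N)|\ll Xk^{-1/4}N^{1-\delta}.$$
This also holds trivially for $0<N<1$. By partial summation, for any $z>0$,
$$\sum_m\bigg|\sum_{n>z}\frac{\chi_{m,k}(n)}{kn}\bigg|\le\frac1k\sum_m\bigg(\frac{|S_m(z)|}z+\int_z^\infty\frac{|S_m(N)|}{N^2}\,dN\bigg)\ll Xk^{-5/4}z^{-\delta}.$$
Take $z=y$ when $k\le y$ and $z=1/2$ when $k>y$, and sum over $k$. The total is $O(Xy^{-\delta}+Xy^{-1/4})$. ∎

## 4. The local means

For $g$ coprime to $M$, let $\mu_g(k,n)$ be the mean of $\chi_{a,k}(n)$ over the classes $a\in(\mathbb Z/Mk^2n\mathbb Z)^\times$ with $a\equiv g\pmod M$.

**Lemma 2.** *For $y\ge1$,*
$$\sum_{k,n\le y}\frac{\mu_g(k,n)}{kn}=\prod_\ell\kappa_\ell(g)+O(y^{-1/4}).$$

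*Proof.* By (b), $\mu_g(k,n)=\prod_\ell\mu_g(\ell^i,\ell^j)$, and each factor has absolute value at most $1$. For $\ell\nmid2rM$, facts (c) and (d) show that $\mu_g(\ell,1)$ and $\mu_g(1,\ell)$ are $O(1/\ell)$. Therefore
$$\sum_{k,n}\frac{|\mu_g(k,n)|}{(kn)^{3/4}}=\prod_\ell\big(1+O(\ell^{-3/2})\big)<\infty .$$
So completing the sum in the lemma costs $O(y^{-1/4})$, and the completed sum is an Euler product.

Sum the geometric series in $j$. The Euler factor at $\ell$ is then the mean of
$$\sum_{\substack{i\ge0\\ \ell^{2i}\mid D}}\ell^{-i}\,\frac{\ell}{\ell-\left(\frac{D/\ell^{2i}}{\ell}\right)},\qquad D=r^2-4u^2.\tag{6}$$
Here $u$ is uniformly distributed on the $\ell$-adic units congruent to $g$ modulo $\ell^e$, where $e=\nu_\ell(M)$. We check that this mean is $\kappa_\ell(g)$.

*Suppose $\ell\mid2r$.* Then $D$ is a unit, so only $i=0$ occurs. The symbol is $-1$ for $\ell=2$, and is $\eta$ for $\ell\mid r$. This gives the first two formulas in (1).

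*Suppose $\ell\nmid2r$ and $e\ge1$.* Then $D\equiv D_g\pmod{\ell^e}$. With $v,b$ as in (2), the symbol vanishes for $i<b$, so these terms of (6) give $\sum_{i<b}\ell^{-i}$. If $v<e$, there is no further term when $v$ is odd, and only the term $i=b$ when $v$ is even. This gives the first two cases of (2).

If $v=e$, Hensel's lemma shows that $D$ is uniformly distributed on $\ell^e\mathbb Z_\ell$. For $i\ge b$, the event $\ell^{2i}\mid D$ then has probability $\ell^{e-2i}$. Given this event, $D/\ell^{2i}$ is uniform modulo $\ell$, so the fraction in (6) has mean
$$\frac1\ell+\frac{\ell-1}{2\ell}\Big(\frac\ell{\ell-1}+\frac\ell{\ell+1}\Big)=\frac{1-\ell^{-3}}{1-\ell^{-2}}.$$
Multiplying by $\sum_{i\ge b}\ell^{e-3i}$ gives the last case of (2).

*Suppose $\ell\nmid2rM$.* Condition on $u\equiv a\pmod\ell$, and apply the preceding computation with $e=1$. Whether or not $\ell\mid D_a$, the conditional mean is $\ell\big(\ell+\left(\frac{D_a}\ell\right)\big)/(\ell^2-1)$. By (d), the symbols with $a\not\equiv0$ sum to $-1-\eta$. So the mean is
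$$\frac{\ell\,(\ell^2-\ell-1-\eta)}{(\ell-1)(\ell^2-1)}=\frac{\ell(\ell-1-\eta)}{(\ell-1)(\ell-\eta)}.\qquad∎$$

## 5. Primes in progressions to small moduli

Let $\mathcal P$ be the set of degree two primes $\mathfrak P$ of $K$ that are unramified over $\mathbb Q$, and write $p$ for the prime below $\mathfrak P$. For $M\mid q$ and $(a,q)=1$, define $\Delta$ by
$$\sum_{\substack{\mathfrak P\in\mathcal P,\ p\le X\\ p\equiv a\ (\mathrm{mod}\ q)}}\log p=\frac{n_{K'}c(a)}{2\varphi(q)}X+\Delta(X;q,a).$$

**Lemma 3.** *For each fixed $B>0$ and all $X\ge3$,*
$$\mathcal E_B(X):=\sum_{q\le(\log X)^B}\ \sum_{a\in(\mathbb Z/Mq\mathbb Z)^\times}\Delta(X;Mq,a)^2\ll_B\frac{X^2}{(\log X)^{11}}.$$

The error term considered in [JS] is $2\Delta/n_K$. The hypothesis of [JS, Theorem 4] is this same inequality with $q$ running all the way to $X/(\log X)^{12}$. A reader who wants only that conditional theorem may therefore skip the following proof.

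*Proof.* We use the Siegel–Walfisz theorem for number fields in this form.

> Let $K/L$ be a fixed abelian extension, and let $C>0$. For $q\le(\log X)^C$ and $\rho\in\operatorname{Gal}(K(\zeta_q)/L)$, the primes $\mathfrak p$ of $L$ with Artin symbol $\rho$ satisfy
> $$\sum_{\mathbf N\mathfrak p\le X}\log\mathbf N\mathfrak p=\frac X{[K(\zeta_q):L]}+O_C\Big(\frac X{(\log X)^C}\Big).$$

The theorem goes back to Mitsui [Mi]. This form follows by orthogonality from the prime ideal theorem and the bound for nontrivial characters in [Sm, Proposition 1].

The Frobenius element $\sigma$ of any $\mathfrak P\in\mathcal P$ has order two. Fix such a $\sigma$, and let $L$ be its fixed field. Discard the primes above divisors of $q\operatorname{disc}K$. The $\mathfrak P$ with Frobenius $\sigma$ then correspond bijectively to the degree one primes $\mathfrak p$ of $L$ that are inert in $K$.

For $\mathfrak p$ of degree one, being inert with $p\equiv a\pmod q$ means that its Artin symbol acts as $\sigma$ on $K$ and sends $\zeta_q$ to $\zeta_q^a$. Since $M\mid q$, we have $K\cap\mathbb Q(\zeta_q)=K'$. So there is exactly one such automorphism if the two prescriptions agree on $K'$, and none otherwise. Also $[K(\zeta_q):L]=2\varphi(q)/n_{K'}$.

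The discarded primes and the primes of $L$ of higher degree contribute $O(\sqrt X+\log q)$. Summing over $\sigma$ gives $\Delta(X;q,a)\ll_CX(\log X)^{-C}$ for $q\le(\log X)^C$. Take $C=B+6$. ∎

## 6. Proof of the Theorem

We may assume that $x$ is large. Write $\sum'$ for a sum over $\mathfrak P\in\mathcal P$ with $3|r|<p\le X$.

**Step 1: the mean of $F$ over primes.** We show that, for all large $X$,
$${\sum}'F(p)\log p=\pi\mathfrak CX+O(X/\log X).\tag{7}$$

Take $y=(\log X)^{600}$. By Lemma 1, replacing $F$ by $F_y$ costs $O(Xy^{-\delta}\log X)=O(X/\log X)$.

For $k,n\le y$, sort the primes into classes modulo $q=Mk^2n$. By (b),
$${\sum}'\chi_{p,k}(n)\log p=\frac{n_{K'}X}{2\varphi(M)}\sum_gc(g)\mu_g(k,n)+\sum_{a\in(\mathbb Z/q\mathbb Z)^\times}\chi_{a,k}(n)\Delta(X;q,a)+O(\log y).$$
The last term accounts for $p\mid q$ and $p\le3|r|$.

Divide by $kn$ and sum over $k,n\le y$. By Lemma 2, the first term gives $\pi\mathfrak CX+O(Xy^{-1/4})$. The last term gives $O(\log^3y)$.

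In the middle term, at most $M2^{\omega(k)}n$ classes $a$ contribute, by (c). For each $k$, apply Cauchy's inequality to the sum over $(n,a)$. By Lemma 3, the total is at most
$$\sum_{k\le y}\frac1k\bigg(\sum_{n\le y}\frac{M2^{\omega(k)}}n\bigg)^{1/2}\mathcal E_{1800}(X)^{1/2}\ll\frac{X\log^3y}{(\log X)^{11/2}}.$$
This proves (7).

**Step 2: counting curves.** Put $X=\sqrt x$, and fix a prime $\mathfrak P$ occurring in $\sum'$.

Two elements of the integral basis reduce to an $\mathbb F_p$-basis of $\mathcal O_K/\mathfrak P$. Once the other coordinates are fixed, prescribing $(\alpha,\beta)$ modulo $\mathfrak P$ prescribes the remaining four coordinates modulo $p$. Each of these runs over at least $X\ge p$ consecutive integers. So every residue pair occurs for a proportion $p^{-4}(1+O(p/X))$ of the box.

For each $\alpha$, at most two $\beta$ give a singular equation. Hence $\mathcal C$ fills a proportion $1+O(1/X)$ of the box. An equation is minimal at $\mathfrak P$ whenever $(\alpha,\beta)\not\equiv(0,0)\pmod{\mathfrak P}$, and the remaining equations form a proportion $O(p^{-4})$.

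By (3), the proportion of $E\in\mathcal C$ with good reduction at $\mathfrak P$ and $a_{\mathfrak P}(E)=r$ is therefore
$$\frac{F(p)}{\pi p}+O\Big(\frac{F(p)}X+\frac{F(p)}{p^3}+\frac1{p^4}\Big).$$

Since $F(p)>0$, (7) gives $\sum'F(p)\ll X$ for every $X$. So these errors sum to $O(1)$. The ramified primes and those with $p\le3|r|$ also contribute $O(1)$. Partial summation in (7) now yields
$$\frac1{\#\mathcal C}\sum_{E\in\mathcal C}\pi_E^{r,2}(x)=\frac1\pi{\sum}'\frac{F(p)}p+O(1)=\mathfrak C\int_2^X\frac{dt}{t\log t}+O\Big(1+\int_2^X\frac{dt}{t\log^2t}\Big).$$
The right side is $\mathfrak C\log\log x+O(1)$. ∎

## 7. Comparison with the constants of James and Smith

**The product formula.** In the notation of [JS], $M=\mathpzc m_K$. We have $c(g)=\#\mathcal C_\tau$ when $g\in\mathcal S_\tau$ and $\tau^2=1$, and $c(g)=0$ otherwise. Summing the finite geometric series in (2) gives the three cases of their factor $\mathfrak K_r^{(g)}$. Since $\kappa_2/(2\pi)=1/(3\pi)$, our $\mathfrak C$ is exactly their product formula for $\mathfrak C_{K,r,2}$.

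**The series formula.** Their series $\mathfrak c_r^{(g)}$ is, term by term,
$$\frac{n_{K'}}{\varphi(M)}\sum_{(kn,2r)=1}\frac{\mu_g(k,n)}{kn}.$$
Indeed, their $\varphi_K(q)$ equals $\varphi(q)/n_{K'}$ when $M\mid q$. Their congruence $4m^2\equiv r^2-ak^2\pmod{nk^2}$ says that $k^2\mid D_m$ and $D_m/k^2\equiv a\pmod n$. The Euler product in Lemma 2 therefore gives
$$\mathfrak C=\frac1{3\pi}\prod_{\ell\mid r}\frac{\ell}{\ell-\left(\frac{-1}\ell\right)}\ \sum_gc(g)\,\mathfrak c_r^{(g)}.$$
The arXiv statement of [JS, Theorem 4] prints $2/(3n_K)$ here in place of $1/(3\pi)$. This is a misprint: it omits the factor $n_K/(2\pi)$, which both their Section 9 and their product formula include.

**The special case.** If $K'$ ramifies only at primes dividing $2r$, then no factor of type (2) occurs. Moreover $\sum_gc(g)=I\varphi(M)/n_{K'}$, where $I$ is the number of elements of order two in $\operatorname{Gal}(K/\mathbb Q)$. We recover the constant of [JS, Theorem 8]:
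$$\mathfrak C=\frac I{3\pi}\prod_{\ell>2}\frac{\ell\left(\ell-1-\left(\frac{-r^2}\ell\right)\right)}{(\ell-1)\left(\ell-\left(\frac{-1}\ell\right)\right)}.$$
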